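# Homomorphisms from handlebody groups to mapping class groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $g\ge 8$, we find all homomorphisms from the handlebody group of genus $g$ to the mapping class group of a surface $S$ with $|\chi(S)|<2^{g-3}(g-1)$. Each of them either has image of order at most two or is conjugate to the restriction to the boundary. In particular, we find all endomorphisms of the handlebody group. The injective homomorphisms to the mapping class group of genus $g$ were found earlier by Hensel. For even $g$, our bound is optimal up to a factor of $16$.

## Introduction

Let $V$ be an oriented handlebody of genus $g$ and let $\Sigma=\partial V$. The *handlebody group* $\mathcal H_g$ is the subgroup of the mapping class group $\mathrm{Mod}(\Sigma)$ formed by the classes which extend to $V$. A *meridian* is an essential simple closed curve $m\subset\Sigma$ which bounds a disk in $V$. The Dehn twist $T_m$ about a meridian belongs to $\mathcal H_g$. See [1] for a survey of these groups.

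Throughout, $S$ is a connected oriented surface of finite type, without boundary, with $\chi(S)<0$. It may have punctures, and $\mathrm{Mod}(S)$ may permute them.

Homomorphisms between mapping class groups are understood when the target is not too large. Harvey and Korkmaz [10] treated targets of smaller genus. Aramayona and Souto [2] reached genus $2g-1$, and De Pool [6] reached genus $6\cdot2^{g-4}$.

For $\mathcal H_g$, Korkmaz and Schleimer [12] computed the automorphisms. Hensel [11] proved that every injective homomorphism from a finite index subgroup of $\mathcal H_g$ to $\mathrm{Mod}(\Sigma)$ is a conjugation. As far as we know, there was no classification for non-injective homomorphisms, even for endomorphisms, nor for any target of genus greater than $g$. The proofs in [2] and [6] use the braid relation between Dehn twists. It is unavailable in $\mathcal H_g$, because two meridians never meet exactly once.

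Our main result is the following.

**Theorem 1.1.** *Let $g\ge8$ and*
$$|\chi(S)|<2^{g-3}(g-1).\tag{1}$$
*Let $\varphi:\mathcal H_g\to\mathrm{Mod}(S)$ be a homomorphism. Then either its image has order at most two, or there is a homeomorphism $F:\Sigma\to S$ such that $\varphi(f)=FfF^{-1}$ for all $f$.*

**Corollary 1.2.** *Let $g\ge8$, $2\le h\le 2^{g-4}(g-1)$, and $h\ne g$. Then every homomorphism $\mathcal H_g\to\mathcal H_h$ has image of order at most two.*

A Dehn twist lies in $\mathcal H_g$ only if its curve is a meridian (see [11, §2]). So a homeomorphism of $\Sigma$ which conjugates $\mathcal H_g$ into itself takes meridians to meridians, and therefore extends to $V$. This gives the next corollary.

**Corollary 1.3.** *For $g\ge8$, every endomorphism of $\mathcal H_g$ either has image of order at most two or is the automorphism induced by a homeomorphism of $V$.*

We call a finite unbranched covering $p:S\to\Sigma$ *admissible* if it extends to a covering of $V$. We say that $\varphi$ is *induced by $p$* if each $\varphi(f)$ is represented by a lift of $f$. A *multitwist* is a product of powers of Dehn twists about disjoint curves, with exponents of either sign. The next theorem needs no bound on $S$. Its counterpart for mapping class groups is due to De Pool [6].

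**Theorem 1.4.** *Let $g\ge8$. Suppose that $\varphi:\mathcal H_g\to\mathrm{Mod}(S)$ takes the twist about a non-separating meridian to a non-trivial multitwist. Then $\varphi$ is induced by an admissible covering, whose degree is either $1$ or at least $2^{g-1}$.*

In §§2–3 we reduce Theorem 1.1 to Theorem 1.4, which is proved in §4.

An exponential bound in Theorem 1.1 is necessary. Identify $\pi_1V$ with the free group $F_g$, and let $N$ be the kernel of $F_g\to H_1(V;\mathbb Z/2)$. The lifts of the elements of $\mathcal H_g$ to the corresponding covering form an extension of $\mathcal H_g$ by $F_g/N$. This extension is pulled back from
$$1\to F_g/N\to\mathrm{Aut}(F_g)/N\to\mathrm{Out}(F_g)\to1,$$
which splits for even $g$ by Bridson and Vogtmann [5, Theorem A]. Hence:

**Proposition 1.5.** *For even $g$, there is a homomorphism $\mathcal H_g\to\mathrm{Mod}(S)$ induced by an admissible covering of degree $2^g$. Its image is infinite, and $|\chi(S)|=2^{g+1}(g-1)$.*

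**Remark 1.6.** We do not close the gap of a factor of $16$ between (1) and Proposition 1.5, and we do not treat $g\le7$. The hypothesis $g\ge8$ comes from Lemma 3.5.

## 2. The case of finite order

From now on $g\ge8$, $\varphi:\mathcal H_g\to\mathrm{Mod}(S)$ is a homomorphism, and $t_m=\varphi(T_m)$. In this section we prove Theorem 1.1 when $t_m$ has finite order for a non-separating meridian $m$.

Curves are simple, closed, essential and non-peripheral, and they are considered up to isotopy. Two curves *cross* if their geometric intersection number $i(\cdot,\cdot)$ is positive. Mapping classes of a surface with boundary fix the boundary pointwise. We refer to [7] for standard facts on mapping class groups.

A *piece* is a compact connected subsurface $Y\subset\Sigma$ all of whose boundary components are meridians. Let $\mathcal H(Y)\subset\mathcal H_g$ be the subgroup of classes supported in $Y$. The twists about the components of $\partial Y$ are central in it.

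The disks bounded by $\partial Y$ cut off from $V$ a handlebody whose genus is that of $Y$. By cutting this handlebody further, one sees that $\mathcal H(Y)$ is transitive on the ordered $j$-tuples of disjoint meridians in $Y$ whose union does not separate $Y$. For $Y=\Sigma$, we call such a tuple a *non-separating pair* if $j=2$, and a *cut system* if $j=g$. A *slide* replaces one curve of a cut system by its band sum with another.

Every curve in a planar piece is a meridian. Consider a four-holed sphere with boundary $a,b,c,d$, and two curves $x,y$ in it with $i(x,y)=2$. There is a third curve $z$ in it such that
$$T_xT_yT_z=T_aT_bT_cT_d.\tag{2}$$
We reserve the word *lantern* for a piece which is a four-holed sphere with connected complement in $\Sigma$. In a planar piece with connected complement, any two disjoint non-isotopic curves form a non-separating pair. This includes the boundary curves.

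**Lemma 2.1.** *Let $a$ be a boundary component of a piece $Y$ of genus at least $2$. Then there is a relation (2) in which $b,c,d,x,y,z$ are meridians in $Y$, none of which separates $Y$.*

*Proof.* Take disjoint meridians $b,c$ whose union does not separate $Y$. Cut $Y$ along them, and join $a$ to one copy of $b$ and to one copy of $c$ by disjoint arcs. A neighborhood of these three boundary components and two arcs is a four-holed sphere. Its complement in $Y$ is connected and adjacent to $b$, $c$ and the fourth boundary curve $d$. ∎

**Lemma 2.2.** *If $t_a=t_b$ for some non-separating pair $(a,b)$, then $\varphi$ factors through $\mathrm{Out}(F_g)$.*

*Proof.* By transitivity, the equality holds for all non-separating pairs. So the seven twists in (2) for a lantern have the same image $t$, and $t^3=t^4$. Thus $t_m=1$ for every non-separating meridian $m$. By Lemma 2.1, the same holds for separating meridians. By Luft's theorem [13], the twists about meridians generate the kernel of the surjection $\mathcal H_g\to\mathrm{Out}(F_g)$. ∎

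**Proposition 2.3.** *Assume (1). If $t_m$ has finite order for a non-separating meridian $m$, then the image of $\varphi$ has order at most two.*

*Proof.* Suppose that $t_a\ne t_b$ for a non-separating pair. Then, for some prime $q$, the $q$-primary parts $u_a,u_b$ of $t_a,t_b$ are different. By transitivity, this holds for every non-separating pair with the same $q$.

Let $m_1,\dots,m_g$ be a cut system. The elements $u_{m_i}$ generate a finite abelian $q$-group $A$. For each $i$, some element of $\mathcal H_g$ fixes all $m_j$ with $j\neq i$ and takes $m_i$ to a curve $m_i'$ obtained by a slide. The pair $(m_i,m_i')$ is non-separating, so $u_{m_i'}\ne u_{m_i}$. Hence $u_{m_i}$ is not in the subgroup generated by the other $u_{m_j}$. By the Burnside basis theorem, $A$ needs $g$ generators. In particular $|A|\ge2^g$.

By Nielsen realization, $A$ acts faithfully on $S$ by hyperbolic isometries. Let the orbifold $S/A$ have genus $h$, and let $n$ be its total number of cone points and punctures. Its fundamental group maps onto $A$, so $2h+n\ge g$. Therefore
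$$|\chi(S)|\ge|A|\,(2h-2+n/2)\ge2^{g-1}(g-4),$$
which contradicts (1).

So $\varphi$ factors through $\mathrm{Out}(F_g)$ by Lemma 2.2. A finite subgroup of $\mathrm{Mod}(S)$ has order at most $42|\chi(S)|$, which is less than $g!/2$ by (1). Hence the simple group of even permutations of a basis $x_1,\dots,x_g$ of $F_g$ is killed. The Nielsen automorphisms $x_i\mapsto x_ix_j$ then all have the same image. Each of them is a commutator of two others or of their inverses, so this image is trivial. Their normal closure has index two in $\mathrm{Out}(F_g)$. ∎

## 3. The case of infinite order

In this section $t_m$ has infinite order for non-separating $m$. We do not assume (1) until Proposition 3.7. Part (b) of the first lemma is an induction on eigenspaces of the kind used in [8].

**Lemma 3.1.** *Let $a$ be a boundary component of a piece $Y$ of genus $k\ge1$.*

(a) *If $k\ge2$, then any homomorphism from a finite index subgroup of $\mathcal H(Y)$ to $\mathbb R$ vanishes on the powers of $T_a$ in that subgroup.*

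(b) *A unitary representation of $\mathcal H(Y)$ in which $T_a$ acts non-trivially has dimension at least $2^{k-1}$.*

*Proof.* (a) The twists about the six curves of Lemma 2.1 are conjugate in $\mathcal H(Y)$, so $T_a$ lies in the commutator subgroup. Since $T_a$ is central, the transfer to a subgroup of index $n$ takes it to the class of $T_a^n$. Hence this class is trivial in the abelianization of the subgroup.

(b) Passing to an eigenspace, we may assume that $T_a$ is a scalar $\lambda\ne1$. The case $k=1$ is trivial. Let $k\ge2$, and let $m$ be a meridian which does not separate $Y$. If $T_m$ were a scalar, the six twists of Lemma 2.1 would all be this scalar, and (2) would give $\lambda=1$. So $T_m$ has at least two eigenspaces. Each is invariant under $\mathcal H(Y')$, where $Y'$ is $Y$ cut along $m$. The genus of $Y'$ is $k-1$, and we conclude by induction. ∎

**Lemma 3.2** (cf. [4]). *For a non-separating meridian $a$, a power of $t_a$ is a multitwist.*

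*Proof.* Let $Y$ be a piece of genus at least $2$ with $a\subset\partial Y$. Suppose that a power of $t_a$ has a pseudo-Anosov component. The image of a finite index subgroup of $\mathcal H(Y)$ preserves this component and multiplies its unstable measured foliation by scalars. The logarithm of the scalar is a homomorphism which contradicts Lemma 3.1(a). ∎

Let $C(a)$ be the set of curves of this multitwist, that is, the canonical reduction system of $t_a$ (see [3]). We have $C(fa)=\varphi(f)C(a)$ for $f\in\mathcal H_g$, so
$$r=|C(a)|\ge1$$
does not depend on $a$. If $a$ and $b$ are disjoint, then $t_a$ and $t_b$ commute, so no curve of $C(a)$ crosses a curve of $C(b)$.

Fix a hyperbolic metric of finite area on $S$. Let $\gamma$ be a curve on $S$ with sides $s,s'$, and let $\tilde\gamma$ be a lift of $\gamma$ to $\mathbb H^2$. Its endpoints divide $\partial\mathbb H^2$ into open intervals $I_s$ and $I_{s'}$. Identify each interval with $\mathbb R$ so that a generator $\delta$ of the stabilizer of $\tilde\gamma$ in $\pi_1S$ acts as $u\mapsto u+1$.

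A mapping class $f$ which fixes $\gamma$ and $s$ has a lift preserving $\tilde\gamma$. Its action at infinity commutes with $\delta$ and is determined up to powers of $\delta$. Thus $f$ acts on the circle $I_s/\mathbb Z$. Let $\tau_s,\tau_{s'}$ be the translation numbers of the lift on the two intervals. We put
$$\rho_s(f)=\tau_s\bmod1,\qquad w_s(f)=\tau_s-\tau_{s'}.$$
If $f$ is a multitwist in which $\gamma$ has exponent $n$, then $w_s(f)=\pm n$.

For a subgroup $H\subset\mathcal H_g$, let $H_s$ consist of those $f\in H$ for which $\varphi(f)$ fixes $\gamma$ and $s$. We say that $H$ is *tame at $s$* if $H_s$ preserves a probability measure on $I_s/\mathbb Z$, and *wild at $s$* otherwise. In the tame case $\tau_s$ is additive on lifts, so $\rho_s\circ\varphi$ is a homomorphism on $H_s$. For this and the other facts on circle actions used here, see [9].

The next lemma is a standard fact about commuting groups. A similar dichotomy is applied to mapping class groups in [17].

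**Lemma 3.3.** *Two commuting subgroups $H,H'$ cannot both be wild at the same side $s$.*

*Proof.* Let $H$ be wild at $s$. Then $H_s$ has no finite orbit on the circle. So it has a unique minimal set $\Lambda$, which is the circle or a Cantor set, and $H'_s$ preserves $\Lambda$. Collapse the gaps of $\Lambda$. On the resulting circle $H_s$ acts minimally, so an element of $H'_s$ with a fixed point acts trivially. By Hölder's theorem, $H'_s$ acts through an abelian group, and hence preserves a probability measure. This measure lifts to an invariant measure on $\Lambda$: over each collapsed gap, divide the mass equally between the two endpoints. ∎

**Lemma 3.4.** *Let a non-separating meridian $a$ be a boundary component of a piece $Y$ of genus at least $2$, and let $\gamma\in C(a)$. Then $\mathcal H(Y)$ is wild at one or both sides of $\gamma$.*

*Proof.* The group $\mathcal H(Y)$ permutes $C(a)$, so $\mathcal H(Y)_s$ has finite index for a side $s$ of $\gamma$. If $\mathcal H(Y)$ were tame at both sides, then $w_s\circ\varphi$ would be a homomorphism on this subgroup. It is non-zero on a power of $T_a$, contrary to Lemma 3.1(a). ∎

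**Lemma 3.5.** *If $(a,b)$ is a non-separating pair, then $C(a)$ and $C(b)$ have no common curve.*

*Proof.* Cutting $V$ along disks bounded by $a$ and $b$ gives a handlebody of genus $g-2\ge6$. So there are three pieces $Y_1,Y_2,Y_3$ of genus $2$ with disjoint interiors, such that $Y_1,Y_2$ are adjacent to the two sides of $a$, and $Y_3$ is adjacent to $b$.

Suppose that $\gamma\in C(a)\cap C(b)$. By Lemma 3.4, each of the three commuting groups $\mathcal H(Y_j)$ is wild at some side of $\gamma$. But $\gamma$ has only two sides, which contradicts Lemma 3.3. ∎

We shall use the following curves here and in §4. Let $M=(m_1,\dots,m_g)$ be a cut system, and let $P_M$ be the sphere with $2g$ holes obtained by cutting $\Sigma$ along $M$. Arrange the holes along a circle, and number them cyclically so that the holes $j$ and $j+g$ are the two sides of $m_j$. For a cyclic interval $J$ of indices, let $c_J$ be the round curve enclosing the holes in $J$. Then
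$$\mathcal P=\{m_1,\dots,m_g\}\cup\{c_{[1,k]}:2\le k\le2g-2\}$$
is a pants decomposition of $\Sigma$ by meridians.

In $H_1(\Sigma;\mathbb Z/2)$, the class of $c_{[1,k]}$ is $m_1+\dots+m_k$ for $k\le g$, and $m_{k-g+1}+\dots+m_g$ for $k>g$. So the classes of the curves of $\mathcal P$ are non-zero and distinct, and any two of these curves form a non-separating pair. In other words, the dual graph of $\mathcal P$ is $3$-edge-connected. Hence it has no loops or multiple edges, and it stays connected when two adjacent vertices are removed. Thus the two pairs of pants adjacent to any $x\in\mathcal P$ form a lantern $L_x$.

**Lemma 3.6.** *We have $r\le|\chi(S)|/(2g-2)$.*

*Proof.* By Lemma 3.5, the union $C(\mathcal P)$ of the sets $C(x)$, $x\in\mathcal P$, consists of $(3g-3)r$ distinct disjoint curves. Such a system on $S$ has at most $\frac32|\chi(S)|$ curves. ∎

**Proposition 3.7.** *If (1) holds, then $t_a$ is a multitwist for every non-separating meridian $a$.*

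*Proof.* By Lemma 3.6, $r<2^{g-4}$. Choose pieces $Y^+,Y^-$ with disjoint interiors, adjacent to the two sides of $a$, each of genus $2$ with two boundary components. Let $\gamma\in C(a)$. By Lemmas 3.3 and 3.4, $\mathcal H(Y^+)$ is wild at one side of $\gamma$ and $\mathcal H(Y^-)$ is wild at the other.

Let $s$ be either side, and say that $\mathcal H(Y^+)$ is wild at $s$. The closure $Z$ of $\Sigma\setminus Y^+$ is a piece of genus $g-3$ with $a\subset\partial Z$. By Lemma 3.3, the group $H=\mathcal H(Z)$ is tame at $s$, hence at every side in the $H$-orbit of $s$. By Lemma 3.4, this orbit contains at most one side of each curve of $C(a)$. So $[H:H_s]\le r$.

Induce the character $f\mapsto\exp(2\pi i\,\rho_s(\varphi(f)))$ from $H_s$ to $H$. We get a unitary representation of dimension less than $2^{g-4}$. By Lemma 3.1(b), $T_a$ acts trivially in it. This means that $t_a$ fixes $\gamma$ and $s$, and that $\rho_s(t_a)=0$.

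By Lemma 3.2, $t_a$ has a representative which is periodic outside an annular neighborhood of $C(a)$. We have shown that it preserves each boundary circle of the complement of this neighborhood and has rotation number zero on it. So it is the identity on these circles, and hence on every component of the complement. ∎

## 4. The case of multitwists

In this section $S$ is arbitrary, and $t_m$ is a non-trivial multitwist for non-separating $m$. We first show that the image of a lantern relation is a product of $r$ disjoint lantern relations. Then we assemble these lanterns into a covering.

Part (a) of the next lemma is the usual defect estimate for the fractional Dehn twist coefficient (cf. [14]).

**Lemma 4.1.** *Let $U\subset S$ be a connected subsurface, other than an annulus, bounded by curves. Let $f_1,f_2,f_3\in\mathrm{Mod}(U)$ be multitwists about curves not parallel to $\partial U$. Suppose that*
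$$f_1f_2f_3=\prod_{\beta\subset\partial U}T_\beta^{k_\beta}.\tag{3}$$

(a) *We have $|k_\beta|\le1$ for every $\beta$.*

(b) *Suppose that $f_1,f_2,f_3$ consist of $n\ge1$ twists in total, all with exponents $\pm1$. Let $l$ be the number of non-zero $k_\beta$. Then $n\ge l-1$.*

*Proof.* (a) Let $s$ be the side of $\beta$ which faces $U$. Lift the elements of $\mathrm{Mod}(U)$ so that they fix $\tilde\beta$ pointwise. This defines an action on $I_s=\mathbb R$ which commutes with the unit translation. Let $\Lambda\subset I_s$ be the set of limit points in $I_s$ of the lift of $U$ adjacent to $\tilde\beta$ on the side $s$. The right side of (3) acts on $\Lambda$ as the translation by $\pm k_\beta$.

Each $f_j$ fixes a point of $\Lambda$, since it is the identity on a non-annular subsurface adjacent to $\beta$. So it moves every point of $\mathbb R$ by less than $1$. Evaluating (3) at a point of $\Lambda$ fixed by $f_3$, we get $|k_\beta|<2$.

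(b) Suppose that $n\le l-2$. Glue a sphere with $l$ holes to the boundary components with $k_\beta\ne0$, and fill in the other boundary components and the punctures. Let $W$ be the first homology of the resulting closed surface with coefficients in $\mathbb Z/2$. The classes $e_1,\dots,e_l\in W$ of the gluing curves are pairwise orthogonal, and their only linear relation is $\sum e_j=0$.

By (a), the right side of (3) acts on $W$ as $1+E$, where
$$Ev=\sum_j(e_j\cdot v)\,e_j.$$
The vectors $(e_j\cdot v)_j$ fill a space of dimension $l-1$, so $E$ has rank at least $l-2$. Its image is isotropic, and $Ev\cdot v=\sum e_j\cdot v=0$ for all $v$.

The left side of (3) acts as a product of transvections along $n$ vectors $v_1,\dots,v_n$, so the image of $E$ lies in their span. Since $n\le l-2$, these vectors form a basis of the image. They are therefore pairwise orthogonal, and $Ev=\sum(v_j\cdot v)v_j$. Then $0=Ev\cdot v=(\sum v_j)\cdot v$ for all $v$. Hence $\sum v_j=0$, which is impossible for a basis. ∎

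**Lemma 4.2.** *Let $L$ be a lantern with boundary $a,b,c,d$, and let $x,y\subset L$ satisfy $i(x,y)=2$. Then the $4r$ curves of $C(a)\cup C(b)\cup C(c)\cup C(d)$ bound $r$ disjoint four-holed spheres $U\subset S$. Each $U$ contains exactly one curve $\xi\in C(x)$ and one curve $\eta\in C(y)$, and $i(\xi,\eta)=2$. The exponent of $\xi$ in $t_x$ is $\pm1$, and it equals the exponent in $t_at_bt_ct_d$ of each component of $\partial U$.*

*Proof.* Let $z$ be as in (2), and put $D=t_at_bt_ct_d$. By Lemma 3.5, $D$ is a multitwist about $4r$ distinct curves. None of them belongs to $C(x)\cup C(y)\cup C(z)$.

Represent all curves by geodesics. Consider a connected component of the union of the curves of $C(x)\cup C(y)\cup C(z)$ which is not a single curve. Let $U$ be the subsurface which it fills, that is, its regular neighborhood together with the complementary disks and once-punctured disks. These subsurfaces are disjoint from each other and from the curves of $D$.

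Let $f_1,f_2,f_3$ be the parts of $t_x,t_y,t_z$ supported in $U$. Restricting $t_xt_yt_z=D$ to the interior of $U$, we obtain a relation (3). The exponent of a curve $\gamma$ in $D$ is the sum of the $k_\beta$ over all boundary components $\beta$ isotopic to $\gamma$, of all the subsurfaces $U$. In particular, some $U$ is adjacent to $\gamma$.

Let $\gamma\in C(a)$. Choose a lantern $L'$ adjacent to the other side of $a$, with interior disjoint from $L$. One of the subsurfaces $U'$ constructed from $L'$ is also adjacent to $\gamma$. The curves filling $U'$ do not cross those filling any $U$, so $U'$ is disjoint from every $U$. Hence the subsurfaces $U$ occupy exactly one side of $\gamma$, and the exponent of $\gamma$ is a single $k_\beta$. By Lemma 4.1(a) it is $\pm1$. The same holds for $b,c,d$. By conjugacy, all exponents in $t_x,t_y,t_z$ are $\pm1$ too.

Let $n_U,l_U$ be the numbers $n,l$ of Lemma 4.1(b). If one of the $f_j$ were trivial, then by (3) the other two would involve the same curves, and no two curves in $U$ would cross. So $n_U\ge3$, and
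$$n_U\ge\max(3,\,l_U-1)\ge\tfrac34\,l_U.$$
The two ends are equal only if $(n_U,l_U)=(3,4)$. On the other hand,
$$\sum_U n_U\le3r,\qquad\sum_U l_U\ge4r.$$
Therefore equality holds throughout. There are $r$ subsurfaces $U$, and each contains one curve $\xi,\eta,\zeta$ of $C(x),C(y),C(z)$ respectively. The boundary components with $k_\beta\neq0$ are exactly the curves of $D$, four for each $U$.

Now (3) expresses $T_\xi^{\pm1}T_\eta^{\pm1}$ as a multitwist about five distinct curves. So $\xi$ crosses $\eta$. By Margalit's theorem [15, Theorem 1], if a product of non-zero powers of twists about two crossing curves equals a multitwist, then this equality is the lantern relation or its inverse. Hence $i(\xi,\eta)=2$, $U$ is a four-holed sphere, and the exponents are as stated. ∎

**Lemma 4.3.** *In Lemma 4.2, $\partial U$ contains one curve from each of $C(a),C(b),C(c),C(d)$. The curves $\xi,\eta$ partition these four curves as $x,y$ partition $a,b,c,d$.*

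*Proof.* Let $x$ bound a pair of pants $Q\subset L$ together with $a$ and $b$. Let $R$ be a component of $U\setminus\xi$ with a boundary curve $\gamma\in C(a)$. We claim that its third boundary curve $\gamma'$ lies in $C(b)$.

On the other side of $a$, choose a pair of pants $Q'$ bounded by meridians $a,e,e'$, so that $L\cup Q'$ is a five-holed sphere with connected complement. Apply Lemma 4.2 to the lantern $Q\cup Q'$ and its interior curve $a$. It shows that $\gamma$ has a pair of pants on each side, whose other boundary curves lie in $C(x)\cup C(b)\cup C(e)\cup C(e')$.

These two pairs of pants and $R$ are all components of the complement of $\bigcup C(m)$, where $m$ runs over $a,b,c,d,e,e',x$. So $R$ is one of the two. Since $\gamma'$ also lies in $C(a)\cup C(b)\cup C(c)\cup C(d)$, Lemma 3.5 gives $\gamma'\in C(b)$.

The same argument applies to each boundary curve of $L$, and to $y$ in place of $x$. The lemma follows because $x$ and $y$ define different partitions. ∎

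Apply the last two lemmas to the lanterns $L_x$, $x\in\mathcal P$. Every component of $S\setminus C(\mathcal P)$ is then a pair of pants, and its three boundary curves correspond to those of a pair of pants of $\mathcal P$. The two components adjacent to a curve of $C(x)$ correspond to the two pairs of pants adjacent to $x$.

The three boundary curves of a component have equal exponents. As $S$ is connected, all exponents are equal. We reverse the orientation of $S$ if necessary, so that they are all $+1$.

Mapping each component homeomorphically to the corresponding pair of pants, we obtain an orientation-preserving covering $S\to\Sigma$ of degree $r$. All lifts of the curves of $M$ are closed, so it is admissible.

In Lemmas 4.4–4.8, $p:S\to\Sigma$ is an orientation-preserving admissible covering, necessarily of degree $r$. We say that $p$ *fits* a meridian $m$ if $t_m$ is the product of the positive twists about the $r$ components of $p^{-1}(m)$. For non-separating $m$, this means that $C(m)=p^{-1}(m)$. We say that $p$ fits a planar piece if it fits all the curves in it, including the boundary curves. The covering just constructed fits the curves of $\mathcal P$.

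A planar piece $Q$ lifts to $r$ copies of itself, which defines a lifting homomorphism $\mathrm{Mod}(Q)\to\mathrm{Mod}(S)$. Comparing it with $\varphi$ on generators, we get:

$(*)$ *If $p$ fits a set of curves whose twists generate $\mathrm{Mod}(Q)$, then $p$ fits $Q$, and the set of meridians which $p$ fits is invariant under $\mathrm{Mod}(Q)$.*

**Lemma 4.4.** *Let $L,x,y$ be as in Lemma 4.2, and let $p$ fit $\partial L$ and $x$. Then $C(y)=\theta(p^{-1}(y))$ for a multitwist $\theta$ about curves of $C(x)$. The covering $p\theta^{-1}$ fits $L$. It also fits every meridian which is disjoint from $x$ and which $p$ fits.*

*Proof.* The components of $p^{-1}(L)$ are the subsurfaces $U$ of Lemma 4.2, since both are the unions of the two pairs of pants adjacent to a curve of $C(x)$. By Lemma 4.3, $\eta$ and the lift of $y$ to $U$ both meet $\xi$ twice and partition $\partial U$ in the same way. So they differ by a power of $T_\xi$. This defines $\theta$. The twists about $x$, $y$ and $\partial L$ generate $\mathrm{Mod}(L)$, so $(*)$ applies. The last assertion holds because $\theta$ fixes the lifts of such a meridian. ∎

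**Lemma 4.5.** *If $p$ fits $m_1,\dots,m_g$ and the curves $c_{[k,k+1]}$, $1\le k\le2g-1$, then it fits $P_M$.*

*Proof.* Call the curves $c_J$ with $|J|=2$ *chain curves*. Let $c=c_J$ with $2\le|J|\le g$. Its class modulo $2$ shows that $(c,m_j)$ is a non-separating pair for every $j$. By Lemma 3.5, each curve of $C(c)$ lies in a lift of $P_M$ and is not parallel to its boundary.

First let $J=\{2g,1\}$. Then $c$ is the only non-boundary curve of $P_M$ which crosses none of the $c_{[k,k+1]}$ with $2\le k\le2g-2$. The curves of $C(c)$ do not cross the preimages of these chain curves. So $C(c)\subset p^{-1}(c)$, and both sets have $r$ elements. Thus $p$ fits all chain curves.

For $3\le|J|\le g$, the chain curves disjoint from $c$ fill both sides of $c$ in $P_M$. The same argument shows that $p$ fits $c$.

Hence $p$ fits every $c_J$. The twists about these curves generate $\mathrm{Mod}(P_M)$, because (2) expresses Artin's generators of the pure braid group through them. It remains to apply $(*)$. ∎

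Take two disjoint arcs in $P_M$ which join the two sides of $m_j$ to sides of two other, distinct, curves of $M$. Each arc determines a pair of pants, namely a neighborhood of the arc and of its two holes. These two pairs of pants are glued along $m_j$ to form a lantern. We call it an *$M$-lantern at $m_j$*.

**Lemma 4.6.** *If $p$ fits $P_M$ and one $M$-lantern at $m_j$, then it fits all $M$-lanterns at $m_j$.*

*Proof.* The group $\mathrm{Mod}(P_M)$ is transitive on the pairs of arcs with given terminal holes. Any allowed pair of terminal holes can be changed into any other, one hole at a time. By $(*)$, it therefore suffices to treat the following situation. The covering $p$ fits the lantern $L$ of the arcs $(\alpha,\beta)$. The lantern $L'$ comes from $(\alpha',\beta)$, where $\alpha'$ is disjoint from $\alpha$ and ends at another hole.

Let $y\subset L$ be a curve formed by two arcs with endpoints on $m_j$. The first runs closely around $\alpha$ and its terminal hole, and the second runs around $\beta$ and its terminal hole. The analogous arc around $\alpha'$ has both endpoints in one component of $m_j\setminus y$. Close it up by a parallel copy of the second arc of $y$. This gives a curve $y'\subset L'$ which is disjoint from $y$ and meets $m_j$ twice.

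Let $\tilde y,\tilde y'$ be the lifts of $y,y'$ which meet a given $\gamma\in C(m_j)$. By Lemma 4.4, $T_\gamma^k\tilde y'\in C(y')$ for some $k$. This curve cannot cross $\tilde y\in C(y)$. But $i(T_\gamma^k\tilde y',\tilde y)=4|k|$ by [7, Proposition 3.4]. Hence $k=0$. So $p$ fits $y'$, and it fits $L'$ by $(*)$. ∎

We say that $p$ is *adapted to $M$* if it fits $P_M$ and all $M$-lanterns.

**Lemma 4.7.** *There is a covering adapted to $M$.*

*Proof.* Start with a covering which fits the curves of $\mathcal P$. For each $k=2,\dots,2g-2$, modify it by Lemma 4.4 with $x=c_{[1,k]}$, $y=c_{[k,k+1]}$ and $L=L_x$. Each of these curves $y$ crosses only one curve of $\mathcal P$, so the modifications do not interfere. The curves $c_{[1,2]}$ and $c_{[2g-1,2g]}$ already belong to $\mathcal P$. By Lemma 4.5, the new covering fits $P_M$.

Next, for each $j$, apply Lemma 4.4 to $x=m_j$ and to one $M$-lantern at $m_j$. Lemma 4.6 completes the proof. ∎

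**Lemma 4.8.** *A covering $p$ adapted to one cut system fits all meridians.*

*Proof.* Every meridian is disjoint from a cut system, and any two cut systems are related by slides [16, Proposition 2.4]. So it suffices to show that if $p$ is adapted to $M$, then it is adapted to a system $M'=(m_1',m_2,\dots,m_g)$ obtained by sliding $m_1$ over $m_2$.

Let $Q$ be the pair of pants bounded by $m_1,m_2,m_1'$. Denote the round curves of $P_{M'}$ by $c'_J$. We can arrange the holes so that $c_{[1,2]}=m_1'$ and $c'_{[1,2]}=m_1$. The curves $c'_{[k,k+1]}$ with $1\le k\le 2g-1$, $k\ne2$, lie in $P_M$. The curve $c'_{[2,3]}$ lies in the lantern bounded by $m_1',m_2,m_3,c'_{[1,3]}$, which is an $M$-lantern at $m_1$. So $p$ fits $P_{M'}$ by Lemma 4.5.

By Lemma 4.6, it remains to find, at each curve of $M'$, one $M'$-lantern which $p$ fits.

- At $m_1'$, take the lantern bounded by $m_1,m_2,m_3,c_{[1,3]}$. It lies in $P_M$.
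- At $m_2$, take $Q$ on one side. On the other side, use an arc to $m_3$ outside $Q$.
- At $m_j$ with $j\ge3$, use arcs outside $Q$ which end on curves with indices at least $3$.

In the last two cases the lantern is also an $M$-lantern. ∎

**Lemma 4.9.** *Let $F_g$ act transitively on a set of $r>1$ points. Suppose that this action is isomorphic to its composition with every automorphism of $F_g$. Then $r\ge2^{g-1}$.*

*Proof.* The number $n_j$ of points fixed by a free factor of rank $j$ depends only on $j$. We have $n_0=r$ and $n_g=0$. Let $k$ be the largest index with $n_k>0$.

Let $\omega$ be fixed by a free factor $A$ of rank $k$, and let $y_1,\dots,y_{g-k}$ be a basis of a complementary factor. Then the $2^{g-k}$ points
$$y_1^{\varepsilon_1}\cdots y_{g-k}^{\varepsilon_{g-k}}\,\omega,\qquad\varepsilon_j\in\{0,1\},\tag{4}$$
are distinct. Otherwise $\omega$ would be fixed by a word in the $y_j$ in which some letter occurs exactly once. This word and $A$ would generate a free factor of rank $k+1$. This settles the case $k=0$.

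Let $k\ge1$. Take a basis $x_1,\dots,x_g$ of $F_g$, and put $B=\langle x_1,\dots,x_{g-1}\rangle$. For $j<k$ and $u\in B$, the subgroup $\langle x_1,\dots,x_j,ux_g\rangle$ is a free factor of rank $j+1$. Averaging its number of fixed points over the finite image of $B$, we get
$$n_{j+1}=\sum_\omega\frac1{|B\omega|}.$$
The sum is over the points $\omega$ which are fixed by $x_1,\dots,x_j$ and satisfy $x_g\omega\in B\omega$.

For these points $|B\omega|\ge2$, since $F_g$ has no fixed point. Thus $n_{j+1}\le n_j/2$. When $j=k-1$, each of these points is fixed by some $\langle x_1,\dots,x_{k-1},ux_g\rangle$. Applying (4) to $x_k,\dots,x_{g-1}$ gives $|B\omega|\ge2^{g-k}$. Therefore
$$1\le n_k\le 2^{-(g-k)}\,n_{k-1}\le2^{-(g-1)}\,r.\qquad∎$$

*Proof of Theorem 1.4.* By Lemmas 4.7 and 4.8, some admissible covering $p$ fits all meridians. Let $f\in\mathcal H_g$, and let the homeomorphisms $F,\Phi$ represent $f,\varphi(f)$. Put $p'=F^{-1}p\,\Phi$. For every non-separating meridian $m$,
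$$(p')^{-1}(m)=\varphi(f)^{-1}C(fm)=C(m)=p^{-1}(m).$$

After an isotopy of $\Phi$, the curves of $\mathcal P$ have the same preimages under $p$ and $p'$. A pair of pants of $\mathcal P$ is determined by its boundary curves. So $p$ and $p'$ map each component of $S\setminus C(\mathcal P)$ homeomorphically onto the same pair of pants. Thus $p'=p\theta$, where the homeomorphism $\theta$ preserves the orientation, each of these components, and each curve of $C(\mathcal P)$.

Such a $\theta$ is isotopic to a multitwist about $C(\mathcal P)$. It preserves $C(y)$ for every $y\subset L_x$, $x\in\mathcal P$, so all its exponents vanish. Hence $\Phi\theta^{-1}$ represents $\varphi(f)$ and is a lift of $F$. That is, $\varphi$ is induced by $p$.

Every element of $\mathcal H_g$ lifts, and $\mathcal H_g\to\mathrm{Out}(F_g)$ is onto. So if $r>1$, the action of $\pi_1V$ on a fiber of $p$ satisfies the hypothesis of Lemma 4.9, and $r\ge2^{g-1}$. ∎

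*Proof of Theorem 1.1.* Let $m$ be a non-separating meridian. If $t_m$ has finite order, we apply Proposition 2.3. Otherwise $t_m$ is a non-trivial multitwist by Proposition 3.7. By Theorem 1.4, $\varphi$ is then induced by a covering of degree $1$ or at least $2^{g-1}$. By (1) this degree is less than $2^{g-4}$, so the covering is a homeomorphism. ∎

## References

1. N. Andrew, S. Hensel, S. Hughes, R. D. Wade, *Problems on handlebody groups*, arXiv:2502.21177.
2. J. Aramayona, J. Souto, *Homomorphisms between mapping class groups*, Geom. Topol. **16** (2012), 2285–2341.
3. J. S. Birman, A. Lubotzky, J. McCarthy, *Abelian and solvable subgroups of the mapping class groups*, Duke Math. J. **50** (1983), 1107–1120.
4. M. R. Bridson, *Semisimple actions of mapping class groups on CAT(0) spaces*, Geometry of Riemann surfaces, London Math. Soc. Lecture Note Ser. **368**, 2010, 1–14.
5. M. R. Bridson, K. Vogtmann, *Abelian covers of graphs and maps between outer automorphism groups of free groups*, Math. Ann. **353** (2012), 1069–1102.
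6. R. De Pool, *Homomorphisms between pure mapping class groups*, arXiv:2410.18796.
7. B. Farb, D. Margalit, *A primer on mapping class groups*, Princeton University Press, 2012.
8. J. Franks, M. Handel, *Triviality of some representations of $\mathrm{MCG}(S_g)$ in $GL(n,\mathbb C)$, $\mathrm{Diff}(S^2)$ and $\mathrm{Homeo}(\mathbb T^2)$*, Proc. Amer. Math. Soc. **141** (2013), 2951–2962.
9. É. Ghys, *Groups acting on the circle*, Enseign. Math. **47** (2001), 329–407.
10. W. Harvey, M. Korkmaz, *Homomorphisms from mapping class groups*, Bull. London Math. Soc. **37** (2005), 275–284.
11. S. Hensel, *Rigidity and flexibility for handlebody groups*, Comment. Math. Helv. **93** (2018), 335–358.
12. M. Korkmaz, S. Schleimer, *Automorphisms of the disk complex*, arXiv:0910.2038.
13. E. Luft, *Actions of the homeotopy group of an orientable 3-dimensional handlebody*, Math. Ann. **234** (1978), 279–292.
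14. A. V. Malyutin, *Twist number of (closed) braids*, St. Petersburg Math. J. **16** (2005), 791–813.
15. D. Margalit, *A lantern lemma*, Algebr. Geom. Topol. **2** (2002), 1179–1195.
16. P. Ozsváth, Z. Szabó, *Holomorphic disks and topological invariants for closed three-manifolds*, Ann. of Math. **159** (2004), 1027–1158.
17. K. Parwani, *$C^1$ actions of the mapping class group on the circle*, Algebr. Geom. Topol. **8** (2008), 935–944.
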